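\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\e}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\tu}{\tilde u}
\newcommand{\tA}{\tilde A}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\title[Maxwell--Schr\"odinger in the energy space]
{A short proof of well-posedness for the Maxwell--Schr\"odinger system
in the energy space, with unconditional uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

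\begin{abstract}
Bejenaru and Tataru proved that the Maxwell--Schr\"odinger system in three
space dimensions is globally well-posed in the energy space. They used a wave
packet parametrix, adapted $U^2$ and $V^2$ spaces, and an induction on time
scales. We give a short proof that uses none of these. It rests on a Morawetz
identity and three classical constant coefficient estimates. It also shows that
all finite energy weak solutions are unique and conserve energy.
\end{abstract}

\maketitle

\section{Introduction}

The Maxwell--Schr\"odinger system on $\R\times\R^3$ in the Coulomb gauge is
\begin{equation}\label{MS}
i\partial_tu=(-\Delta_A+\phi)u,\qquad (\partial_t^2-\Delta)A=\PP J,\qquad \dv A=0 .
\end{equation}
Here $\nabla_A=\nabla-iA$, $\Delta_A=\Delta-2iA\cdot\nabla-|A|^2$, $\PP$ is the
projection onto divergence free fields, and
\[
J=2\im(\bar u\nabla_Au),\qquad \phi=\kappa\,(4\pi|x|)^{-1}*|u|^2 .
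\]
The physical sign is $\kappa=1$. The equation as printed in the arXiv version of
\cite{BT} becomes the case $\kappa=-1$ after $t\mapsto-t$, so we allow both
signs. The energy is
\[
E=\|\nabla_Au\|_2^2+\tfrac12\|\nabla A\|_2^2+\tfrac12\|\partial_tA\|_2^2
+\tfrac12\int\phi|u|^2dx .
\]

Write $U=(u,A,\partial_tA)$. Let $X^{s,\sigma}$ be the subspace of
$H^s\times H^\sigma\times H^{\sigma-1}$ in which the last two components are real
and divergence free. Put
\[
X=X^{1,1}\quad\text{(the energy space)},\qquad Y=X^{0,1/2}.
\]
A \emph{weak solution} is a distributional solution of \eqref{MS} with
$U\in L^\infty_{\rm loc}X$. It satisfies
$\partial_tU\in L^\infty_{\rm loc}X^{-1,0}$, so we may take $U$ to be weakly
continuous in $X$ and continuous in $Y$.

\begin{theorem}\label{main}
\begin{enumerate}
\item[(a)] For each $U_0\in X$ there is a global weak solution $U$ with
$U(0)=U_0$. It lies in $C(\R;X)$ and conserves $\|u\|_2$ and $E$. Any weak
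solution with the same datum, on any interval containing $0$, coincides with it.
\item[(b)] If $U_0^n\to U_0$ in $X$, then $U^n\to U$ in $C([-T,T];X)$ for every $T$.
\item[(c)] If $U_0\in X^{2,2}$, then $U\in C(\R;X^{2,2})$.
\end{enumerate}
\end{theorem}

Since $X^{2,2}$ is dense in $X$, this contains all three parts of
\cite[Theorem~1]{BT}: regular solutions exist globally and are unique; energy
solutions exist as their unique strong limits; and these depend continuously on
the data. Theorem~\ref{main} follows by soft arguments from one estimate.

\begin{theorem}\label{lip}
Let $U,\tilde U$ be weak solutions on an interval, both bounded by $R$ in $X$.
There is $C=C(R)$ such that, for all $s,t$ in the interval,
\[
\|U(t)-\tilde U(t)\|_Y\le Ce^{C|t-s|}\|U(s)-\tilde U(s)\|_Y .
\]
\end{theorem}

\subsection*{Previous results}
Nakamitsu and Tsutsumi \cite{NT} proved local well-posedness at high regularity.
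Guo, Nakamitsu and Strauss \cite{GNS} constructed global finite energy weak
solutions, without uniqueness. Nakamura and Wada \cite{NW05,NW07} obtained unique
global solutions in a range of spaces $X^{s,\sigma}$ with $s\ge11/8$ and
$\sigma>1$, including $X^{2,2}$.

Bejenaru and Tataru \cite{BT} reached the energy space, and theirs is the only
proof known to us. They construct a wave packet parametrix for the magnetic flow
at frequency $\la$ on the time scale $\la^{-1}$. They extend the resulting
estimates almost to unit time by an induction on scales, which uses a second wave
packet decomposition. They then develop a linear theory in $U^2$ and $V^2$ spaces
adapted to the magnetic flow, at all regularities between $H^{-2}$ and $H^2$, and
combine it with the earlier local theory for regular data.

Local smoothing estimates were later used for this system by Wada \cite{W} in two
dimensions. Antonelli, Marcati and Scandone \cite{AMS2} proved such estimates in
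three dimensions when $A$ has regularity $H^\sigma$ with $\sigma>1$.

\subsection*{What is new}
Our proof needs no parametrix, no adapted function spaces, no induction on scales
and no prior local theory. Its conclusion is also stronger. In
\cite[Theorem~1]{BT} the energy solution is unique among limits of regular
solutions. Here it is unique among all weak solutions, which to our knowledge is
new. We do not reprove the auxiliary linear theory of \cite{BT}, or the remark
made there about data below the energy space.

The new step is as follows. Let $d$ be the size of the difference of two
solutions, and let $v=u-\tu$. Let $\ell$ be a local smoothing norm of $v$, and
let $z$ be a norm of type $L^4_xL^2_t$, summed over small space-time boxes. The
Morawetz identity bounds $\ell^2$ with a magnetic error of size $z^2$. This error
is not small. However, the Stein--Tomas theorem gives
\[
z^2\les d^2+d\,\ell ,
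\]
using only a crude bound for $(i\partial_t+\Delta)v$ that loses a full
derivative. Since $\ell$ appears to the first power, the two inequalities close at
once, on a time interval independent of the frequency. We need this smoothing
only for $v$ and only at the level of $L^2$. There the norms are finite a priori,
because $v\in L^\infty H^1$. This is why the argument applies to every weak
solution.

\subsection*{Borrowed ideas}
From \cite{BT} we take the space $Y$, the use of $L^4_xL^2_t$ on time intervals
of length $\la^{-1}$, and the square summability of waves over unit cubes. The
subdivision of time in Lemma~\ref{schr} is in the style of Koch and Tzvetkov
\cite{KTz}. The Lebesgue space bounds in Lemma~\ref{apriori} are essentially
those of \cite{NW07}; see also \cite{AMS1}. Combining short time dispersive
estimates with local smoothing goes back to Staffilani and Tataru \cite{ST}.
Deducing $L^p_xL^2_t$ bounds from restriction theorems is classical; see for
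example \cite{RV}.

\section{Constant coefficient estimates}\label{sec:free}

In Sections~\ref{sec:free}--\ref{sec:diff}, time runs over $[0,T]$ with $T\le1$,
and implicit constants do not depend on $T$. We write $L^qL^r=L^q_tL^r_x$ and
\[
\langle f,g\rangle=\int f\bar g\,dx,\quad \cL=i\partial_t+\Delta,\quad
D=(1-\Delta)^{1/2},\quad \Gamma F(t)=\int_0^te^{i(t-s)D}F(s)\,ds .
\]
Apart from textbook inequalities, we use three results:
\begin{align}
\|e^{it\Delta}h\|_{L^2L^6}&\les\|h\|_2, \label{str}\\
\|e^{itD}h\|_{L^2L^r}&\les T^{1/r}\|h\|_{H^{1-2/r}},\qquad 2\le r<\infty, \label{kg}\\
\Big\|\int_{|\xi|=\rho}e^{ix\cdot\xi}g(\xi)\,d\sigma(\xi)\Big\|_{L^4(\R^3)}
&\les\rho^{1/4}\|g\|_{L^2(|\xi|=\rho)} . \label{st}
\end{align}
The first is the endpoint Strichartz estimate \cite{KT}. The second is the
Klein--Gordon Strichartz estimate in $L^qL^r$ with $1/q+1/r=1/2$ (see
\cite[Lemma~2.3]{NW07}), followed by H\"older's inequality in time. The third is
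the Stein--Tomas theorem \cite{T,S}, rescaled.

We also record two elementary facts. Hardy's inequality gives
\begin{equation}\label{hardy}
\big\||x|^{-1}*(fg)\big\|_\infty\les\|f\|_2\|\nabla g\|_2 .
\end{equation}
If $A\in L^\infty H^1$ and $V\in L^\infty L^\infty$ are real,
$g\in L^\infty H^1$ and $\partial_tg\in L^\infty H^{-1}$, then
\begin{equation}\label{mass}
\frac{d}{dt}\|g\|_2^2=2\im\langle(i\partial_t+\Delta_A-V)g,g\rangle .
\end{equation}

The letters $\la,\mu,\nu,\La,K$ denote numbers in $\{1,2,4,\dots\}$. Fix a smooth
real radial $\psi$ equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Let
$P_{\le\la}$ be the multiplier with symbol $\psi(\xi/\la)$. Put $P_1=P_{\le1}$
and $P_\la=P_{\le\la}-P_{\le\la/2}$ for $\la\ge2$. We write $f_\la=P_\la f$ and
$f_{\le\la}=P_{\le\la}f$.

\subsection*{Norms on boxes}
Let $Q$ run over the unit lattice cubes in $\R^3$. Let $\cI_\la$ be the partition
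of $[0,T]$ at the multiples of $1/\la$. Define
\[
[f]_{Q,\la}=\Big(\sum_{I\in\cI_\la}\|f\|_{L^4_x(Q;L^2_t(I))}^2\Big)^{1/2}
\]
and
\begin{align*}
\|f\|_{Z^p_\la}&=\Big(\sum_Q[f]_{Q,\la}^p\Big)^{1/p}, &
\|f\|_{LE}&=\sup_Q\|f\|_{L^2([0,T]\times Q)},\\
\|G\|_{W^p}&=\Big(\sum_Q\sup_t\|G(t)\|_{L^p(Q)}^2\Big)^{1/2}, &
\|F\|_{N_\la}&=\Big(\sum_Q\Big(\sum_{I\in\cI_\la}
\|F\|_{L^{3/2}_x(Q;L^1_t(I))}\Big)^2\Big)^{1/2}.
\end{align*}
A spatial translation changes these norms by at most a fixed factor. Hence
convolution with an $L^1(\R^3)$ kernel is bounded in each of them. In particular
$\|\nabla f_\la\|\les\la\|f_\la\|$ in each norm, and the reverse inequality holds
for $\la\ge2$.

For $g_1,\dots,g_n\ge0$ we have
$\|\sum g_k\|_2\le\sum\|g_k\|_2\le\sqrt n\,\|\sum g_k\|_2$. Taking
$g_k=\int_{I_k}|f|^2dt$, where the $I_k\in\cI_\La$ partition an interval of
$\cI_\la$, gives
\begin{equation}\label{scale}
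[f]_{Q,\la}\le[f]_{Q,\La}\le(\La/\la)^{1/4}[f]_{Q,\la},\qquad\la\le\La .
\end{equation}
Let $t_I$ be the left endpoint of $I$. Pointwise in $x$ we have
$\sup_I|G|\le|G(t_I)|+\int_I|\partial_tG|\,dt$. H\"older's inequality in $t$,
$x$, $I$ and $Q$, in this order, therefore gives
\begin{align}
\iint|G||f||g|\,dx\,dt&\le\big(\|G\|_{W^2}+\la^{-1}\|\partial_tG\|_{W^2}\big)
\|f\|_{Z^4_\la}\|g\|_{Z^4_\la}, \label{H1}\\
\iint|G||F|\,dx\,dt&\le\big(\|G\|_{W^3}+\la^{-1}\|\partial_tG\|_{W^3}\big)
\|F\|_{N_\la}, \label{H2}\\
\|fg\|_{N_\la}&\le\|f\|_{Z^2_\la}\|g\|_{LE}^{2/3}\|g\|_{Z^4_\la}^{1/3}. \label{H3}
\end{align}
In \eqref{H3} the spatial exponents are
$\frac23=\frac14+\frac23\cdot\frac12+\frac13\cdot\frac14$, and both factors
involving $g$ are taken in $\ell^\infty_Q$. Finally, Minkowski's and H\"older's
inequalities give
\begin{equation}\label{triv}
\|F\|_{N_\la}\le\|F\|_{L^1L^{3/2}},\qquad \|f\|_{Z^4_\la}\le\|f\|_{L^4L^4}.
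\end{equation}

\subsection*{The Schr\"odinger equation}

\begin{lemma}\label{schr}
Let $f\in C([0,T];L^2)$ have spatial Fourier support in the support of the symbol
of $P_\la$. Suppose that $m(f)=\la\|f\|_{L^2L^2}+\|\cL f\|_{L^2L^2}$ is finite.
Then
\begin{align}
\|f\|_{L^2L^6}^2+\la^{1/2}\|f\|_{Z^2_\la}^2&\les\|f(0)\|_2^2+m(f)\|f\|_{L^2L^2},
\label{Z2}\\
\la^{1/2}\|f\|_{Z^4_\la}^2&\les\|f(0)\|_2^2+m(f)\|f\|_{LE}. \label{Z4}
\end{align}
\end{lemma}

\begin{proof}
Let $\Omega=\{\la/4\le|\xi|\le3\la\}$ if $\la\ge2$, and $\Omega=\{|\xi|\le3\}$ if
$\la=1$. If $\hat h$ is supported in $\Omega$ and $|I|\le1$, then
\begin{equation}\label{sq}
\|e^{it\Delta}h\|_{L^4_x(\R^3;L^2_t(I))}^2\les\la^{-1/2}\|h\|_2^2 .
\end{equation}
For $\la=1$ this follows from Minkowski's and Bernstein's inequalities. For
$\la\ge2$ write $e^{it\Delta}h=c\int_0^\infty e^{-it\rho^2}h^\rho\,d\rho$, where
$h^\rho(x)=\int_{|\xi|=\rho}e^{ix\cdot\xi}\hat h\,d\sigma$. By Plancherel's
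theorem in $t$ and Minkowski's inequality, the left side of \eqref{sq} is
$\les\int\|h^\rho\|_4^2\,d\rho/\rho$. Now apply \eqref{st}.

Let $g\ne0$ have Fourier support in $\Omega$, and let $K\ge\la$. Apply Duhamel's
formula on each $I\in\cI_K$, together with \eqref{str}, \eqref{sq} and the first
inequality in \eqref{scale}. For every $Q$ we get
\begin{align*}
\|g\|_{L^2L^6}^2+\la^{1/2}[g]_{Q,\la}^2
&\les\sum_{I\in\cI_K}\big(\|g(t_I)\|_2+\|\cL g\|_{L^1(I;L^2)}\big)^2\\
&\les\|g(0)\|_2^2+K\|g\|_{L^2L^2}^2+K^{-1}\|\cL g\|_{L^2L^2}^2 .
\end{align*}
For the second line, when $t_I>0$, average the inequality
$\|g(t_I)\|_2\le\|g(s)\|_2+\|\cL g\|_{L^1(I';L^2)}$ over $s$ in the preceding
interval $I'$, which has length $1/K$. Choosing $K$ comparable to
$m(g)/\|g\|_{L^2L^2}$ gives
\begin{equation}\label{opt}
\|g\|_{L^2L^6}^2+\la^{1/2}[g]_{Q,\la}^2\les\|g(0)\|_2^2+m(g)\|g\|_{L^2L^2}.
\end{equation}
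With $g=f$ this is the $L^2L^6$ bound.

Next fix a Schwartz function $\chi$ with $\chi\ge1$ on $[0,1]^3$ and $\hat\chi$
supported in $|\xi|\le1/4$. Let $\chi_Q$ be its translate to $Q$. Then
\eqref{opt} with $g=\chi_Qf$ gives
\[
\la^{1/2}[f]_{Q,\la}^2\les\|\chi_Qf(0)\|_2^2+m(\chi_Qf)\|\chi_Qf\|_{L^2L^2}.
\]
Since $\cL(\chi_Qf)=\chi_Q\cL f+2\nabla\chi_Q\cdot\nabla f+(\Delta\chi_Q)f$, we
have $\sum_Qm(\chi_Qf)^2\les m(f)^2$. Summing over $Q$ and using Cauchy--Schwarz
proves \eqref{Z2}. Taking instead the $\ell^2$ norm in $Q$, and using
$\|\chi_Qf\|_{L^2L^2}\les\|f\|_{LE}$, proves \eqref{Z4}.
\end{proof}

\subsection*{The wave equation}
Call an operator $\mathcal K$ \emph{local} from $L^p$ to $L^q$ if
\[
\|1_Q\mathcal K1_{Q'}\|_{L^p\to L^q}\les(1+\dist(Q,Q'))^{-4}.
\]
The right side is summable over $\Z^3$, so it defines a bounded matrix on
$\ell^2$. Compositions of local operators are local. We use two examples.
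\begin{itemize}
\item A multiplier whose symbol has bounded derivatives of orders $0,\dots,4$ is
local on $L^2$. Indeed, by Plancherel's theorem it is bounded on
$L^2((1+|x-x_0|)^8dx)$, uniformly in $x_0$. This covers $e^{itD}$, uniformly for
$|t|\le1$.
\item $D^{-1/2}$ is local from $L^{3/2}$ to $L^2$ and from $L^2$ to $L^3$, by
Sobolev embedding and the exponential decay of its kernel.
\end{itemize}

\begin{lemma}\label{wave}
We have
\begin{equation}\label{W0}
\|e^{itD}h\|_{W^2}\les\|h\|_2,\qquad\|\Gamma F\|_{W^2}\les\|F\|_{L^1L^2}.
\end{equation}
Let $F$ be a vector field with Fourier support in $|\xi|\le4\La$. Let $B$ be a
real vector field, and put $\beta=D^{1/2}B-iD^{-1/2}\partial_tB$. Then
\begin{align}
\|\Gamma D^{-1/2}\PP(1-P_1)F\|_{W^2}&\les\|F\|_{N_\La},\label{W1}\\
\int_0^T\Big|\int B\cdot F\,dx\Big|\,dt&\les\|\beta\|_{W^2}\|F\|_{N_\La}.\label{W2}
\end{align}
\end{lemma}

\begin{proof}
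The bounds \eqref{W0} follow from the locality of $e^{itD}$ and Minkowski's
inequality.

For \eqref{W1} put $\mathcal K(t)=e^{itD}\PP(1-P_1)P_{\le4\La}D^{-1/2}$. Both
$\mathcal K(t)$ and $\La^{-1}\mathcal K'(t)$ are local from $L^{3/2}$ to $L^2$,
uniformly in $\La$ and $|t|\le1$. Let $I\in\cI_\La$ with
$I\cap[0,t]=[t_I,\tau]$, and put $\Phi(s)=\int_{t_I}^sF$. Integration by parts
gives
\[
\int_{t_I}^\tau\mathcal K(t-s)F(s)\,ds
=\mathcal K(t-\tau)\Phi(\tau)+\int_{t_I}^\tau\mathcal K'(t-s)\Phi(s)\,ds .
\]
Since $|I|\le\La^{-1}$, the $L^2(Q)$ norm of this expression is
\[
\les\sum_{Q'}(1+\dist(Q,Q'))^{-4}\|F\|_{L^{3/2}_x(Q';L^1_t(I))}.
\]
Sum over $I$, take the supremum in $t$, and take the $\ell^2$ norm in $Q$.

In \eqref{W2} we may replace $B$ by $G=B_{\le4\La}$. We have
$G=D^{-1/2}P_{\le4\La}\re\beta$ and
$\La^{-1}\partial_tG=-D^{-1/2}(\La^{-1}DP_{\le4\La})\im\beta$. By locality, both
have $W^3$ norm $\les\|\beta\|_{W^2}$. Now apply \eqref{H2}.
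\end{proof}

\section{Estimates for one weak solution}

In this section $U$ is a weak solution on $[0,T]$ bounded by $R$ in $X$. From now
on, implicit constants may depend on $R$. We fix
\[
\e=1/48 .
\]
The function $\alpha=DA-i\partial_tA$ satisfies $A=D^{-1}\re\alpha$ and
\begin{equation}\label{alpha}
\alpha=e^{itD}\alpha(0)-i\Gamma(A+\PP J).
\end{equation}
Up to a gradient, the derivative in $\bar g_\la\nabla u_\nu$ can be placed on the
factor of lower frequency. So for $g\in L^\infty H^1$,
\begin{equation}\label{null}
\PP(\bar g\nabla u)=\sum_{\nu,\la}\PP F_{\nu\la}(u,g),\qquad
F_{\nu\la}(u,g)=
\begin{cases}\bar g_\la\nabla u_\nu,&\nu\le\la,\\
-u_\nu\nabla\bar g_\la,&\nu>\la.\end{cases}
\end{equation}
The square partial sums converge in $L^1L^{3/2}$.

\begin{lemma}\label{apriori}
For each fixed $6\le r<\infty$ we have
\begin{equation}\label{ap}
\|A\|_{L^2L^r}\les T^{1/r},\quad\|u\|_{L^2L^r}\les1,\quad
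\|u_\nu\|_{Z^2_\nu}\les\nu^{-3/4+\e},\quad\|\alpha\|_{W^2}\les1 .
\end{equation}
Moreover, for all $\mu$, $f$ and $g$,
\begin{equation}\label{key}
\iint\big(|A_{\le\mu}|+|\nabla A_{\le\mu}|+\mu|A_\mu|\big)|f||g|\,dx\,dt
\les\|f\|_{Z^4_\mu}\|g\|_{Z^4_\mu}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $\|A\|_{L^2L^r}\les1$ for some $r\ge6$. This holds for $r=6$. We have
$\cL u=2iA\cdot\nabla u+(|A|^2+\phi)u$, and the last term is bounded in
$L^\infty L^2$. Bernstein's inequality gives $m(u_\la)\les\la^{3/r}$, so
\eqref{Z2} yields
\begin{equation}\label{iter}
\|u_\la\|_{L^2L^6}+\la^{1/4}\|u_\la\|_{Z^2_\la}\les\la^{-\frac12+\frac3{2r}}.
\end{equation}
By Bernstein's inequality again, $\|u\|_{L^2L^q}\les1$ for $6\le q<2r$. Since
$\nabla_Au$ is bounded in $L^\infty L^2$, Sobolev embedding gives
$\|J\|_{L^2H^{-3/q}}\les1$. Then \eqref{alpha} and \eqref{kg} give
$\|A\|_{L^2L^{2q/3}}\les1$. With $q=15r/8$, we have replaced $r$ by $5r/4$.
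Repeating this and interpolating, we bound $A$ and $u$ in $L^2L^r$ and obtain
\eqref{iter} for every $6\le r<\infty$. This proves the two bounds for $u$ in
\eqref{ap}.

Take $r=12$ in \eqref{iter} and interpolate with
$\|u_\la\|_{L^2L^2}\les\la^{-1}$. This gives
$\|u_\la\|_{L^2L^4}\les\la^{-17/32}$, and hence
\[
\|F_{\nu\la}(u,u)\|_{L^1L^2}\les\min(\nu,\la)(\nu\la)^{-17/32}\le(\nu\la)^{-1/32}.
\]
This is summable. Also $A|u|^2$ is bounded in $L^\infty L^2$. Thus
$\|\PP J\|_{L^1L^2}\les1$. The bounds for $A$ and $\alpha$ in \eqref{ap} now
follow from \eqref{alpha}, \eqref{kg} and \eqref{W0}.

Let $G$ be $A_{\le\mu}$, $\nabla A_{\le\mu}$ or $\mu A_\mu$. Then $G$ and
$\mu^{-1}\partial_tG$ are obtained from $\re\alpha$ and $\im\alpha$ by
multipliers that are local on $L^2$, uniformly in $\mu$. So \eqref{key} follows
from \eqref{H1}.
\end{proof}

Define
\[
\ell(g)=\sup_\la\la^{1/2-\e}\|g_\la\|_{LE},\qquad
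z(g)=\sup_\la\la^{-\e}\|g_\la\|_{Z^4_\la},
\]
and $\|g\|_S=\|g\|_{L^\infty L^2}+\ell(g)+z(g)$. By \eqref{triv}, $\|g\|_S$ is
finite for every $g\in L^\infty H^1$.

\begin{lemma}\label{bil}
Let $g\in L^\infty H^1$. Let $B$ and $\beta$ be as in Lemma~\ref{wave}, with
$\dv B=0$. Then
\begin{align}
\|\Gamma D^{-1/2}\PP\im(\bar g\nabla u)\|_{W^2}&\les T^{1/50}\|g\|_S,\label{B1}\\
\int_0^T|\langle B\cdot\nabla u,g\rangle|\,dt
&\les T^{1/50}\|\beta\|_{W^2}\|g\|_S.\label{B2}
\end{align}
\end{lemma}

\begin{proof}
Assume $\|g\|_S=1$. Let $\La=\max(\nu,\la)$, so that $F_{\nu\la}=F_{\nu\la}(u,g)$
has Fourier support in $|\xi|\le4\La$. By \eqref{H3}, \eqref{scale} and
\eqref{ap},
\[
\|F_{\nu\la}\|_{N_\La}\les\min(\nu,\la)\cdot
\Big(\frac\La\nu\Big)^{1/4}\nu^{-3/4+\e}\cdot
\Big(\frac\La\la\Big)^{1/12}\la^{-1/3+\e}.
\]
Apart from the factor $(\nu\la)^\e\le\La^{1/24}$, the right side equals
$\la^{-1/12}$ if $\nu\le\la$, and $\la^{7/12}\nu^{-2/3}$ if $\nu>\la$. Thus
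$\|F_{\nu\la}\|_{N_\La}\les\La^{-1/24}$. On the other hand, \eqref{triv} and the
bound for $u$ in $L^\infty L^6$ give $\|F_{\nu\la}\|_{N_\La}\les T\La$. Therefore
\[
\sum_{\nu,\la}\|F_{\nu\la}\|_{N_\La}
\les\sum_{\nu,\la}T^{1/50}\La^{-1/48}\les T^{1/50}.
\]
Now \eqref{B2} follows from \eqref{null} and \eqref{W2}. Likewise \eqref{B1}
follows from \eqref{null} and \eqref{W1}, except for the contribution of
$P_1(\bar g\nabla u)$. For that term use \eqref{W0} and
$\|P_1(\bar g\nabla u)\|_{L^1L^2}\les\|\bar g\nabla u\|_{L^1L^1}\les T$.
\end{proof}

\section{Proof of Theorem~\ref{lip}}\label{sec:diff}

Let $U,\tilde U$ be weak solutions on $[0,T]$ bounded by $R$ in $X$. Put
\[
v=u-\tu,\qquad B=A-\tA,\qquad\beta=D^{-1/2}(\alpha-\tilde\alpha),
\]
and
\[
d=\|v\|_{L^\infty L^2}+\|\beta\|_{W^2},\qquad d_0=\|U(0)-\tilde U(0)\|_Y,\qquad
\ell=\ell(v),\qquad z=z(v).
\]
These numbers are finite, by \eqref{ap} and because $v\in L^\infty H^1$. Also
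\[
\|U-\tilde U\|_{L^\infty Y}+\|B\|_{L^\infty L^3}\les d .
\]
It suffices to prove $d\les d_0$ for $T\le T_0(R)$. The theorem then follows by
iteration and the symmetry $(u,A)(t)\mapsto(\bar u,-A)(-t)$.

The equation for $v$ is
\begin{equation}\label{veq}
\cL v=2iA\cdot\nabla v+|A|^2v+2iB\cdot\nabla\tu+f,\qquad
f=(A+\tA)\cdot B\,\tu+\phi u-\tilde\phi\tu .
\end{equation}
By \eqref{hardy}, $\|\phi u-\tilde\phi\tu\|_2\les\|v\|_2$. Using \eqref{ap} with
$r=12$ and $\frac1{12}+\frac13+\frac1{12}=\frac12$, we get
\begin{equation}\label{f}
\|f\|_{L^1L^2}\les T^{1/12}d .
\end{equation}

\subsection*{Step 1: a bound for $z$}
The last three terms in the equation \eqref{veq} are $O(d)$ in $L^\infty H^{-1}$,
because $L^{6/5}$, $L^{3/2}$ and $L^2$ embed in $H^{-1}$. For the first term,
write $A\cdot\nabla v=\dv(Av)$ and use Bernstein's inequality and \eqref{ap} with
$r=3/\e$. We obtain $m(v_\la)\les\la^{1+\e}d$. Then \eqref{Z4} gives
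$\|v_\la\|_{Z^4_\la}^2\les d^2+\la^{2\e}d\,\ell$. That is,
\begin{equation}\label{step1}
z^2\les d^2+d\,\ell .
\end{equation}

\subsection*{Step 2: a bound for $\ell$}
We claim that
\begin{equation}\label{step2}
\ell^2\les z^2+d\,\|v\|_S+d^2 .
\end{equation}
Clearly $\|v_1\|_{LE}\le d$. So fix $\la\ge2$ and put $w=v_\la$. For
$j\in\{1,2,3\}$ and $c\in\R$, let
\[
a=\arctan(x_j-c),\qquad \cM=\la^{-1}\big(a\,\partial_j+\tfrac12a'\big).
\]
The operator $\cM$ is skew-symmetric, and
$\la[\cM,\Delta]=-2\partial_ja'\partial_j-\frac12a'''$. This gives the Morawetz
identity
\[
\frac1\la\frac d{dt}\im\int a\,\bar w\,\partial_jw\,dx
=\frac1\la\int\Big(2a'|\partial_jw|^2-\tfrac12a'''|w|^2\Big)dx
+2\re\langle\cL w,\cM w\rangle .
\]
The computation is justified because $w$ and $\partial_tw$ lie in $L^\infty H^k$
for every $k$. We have $a'>0$ everywhere, and $a'\ge\frac12$ on any given cube
$Q$ for a suitable $c$. Integrating in time and summing over $j$, we find
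\begin{equation}\label{mor}
\la\|w\|_{LE}^2\les\la^{-1}\|\nabla w\|_{LE}^2
\les d^2+\sup_{j,c}\Big|\re\int_0^T\langle P_\la\cL v,\cM w\rangle\,dt\Big| .
\end{equation}
Put $g=P_\la\cM w$. Since $|\cM w|\les|w|+\la^{-1}|\nabla w|$, we have
\[
\|g\|_{L^\infty L^2}\les d,\qquad
\|\cM w\|_{Z^4_\la}+\|g\|_{Z^4_\la}\les\la^\e z,\qquad\|g\|_S\les\|v\|_S .
\]
The last bound uses \eqref{scale} and the fact that $g_\nu=0$ unless
$\nu\approx\la$.

Insert \eqref{veq} into \eqref{mor}. By \eqref{f}, the term $f$ contributes
$O(d^2)$. By \eqref{B2} applied to $\tilde U$, the term $B\cdot\nabla\tu$
contributes $O(d\|v\|_S)$. Bernstein's inequality and \eqref{ap} with $r=3/\e$
give $\|P_\la(|A|^2v)\|_{L^1L^2}\les\la^{2\e}d$, so $|A|^2v$ contributes
$O(\la^{2\e}d^2)$.

It remains to treat $iA\cdot\nabla v$. Put $G=A_{\le\la}$. By the Fourier
supports,
\[
P_\la(A\cdot\nabla v)=G\cdot\nabla w
+\sum_{\nu\le8\la}[P_\la,G]\cdot\nabla v_\nu
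+\sum_{\mu>\la}\ \sum_{\nu\le8\mu}P_\la(A_\mu\cdot\nabla v_\nu).
\]
We show that each of the three parts contributes $O(\la^{2\e}z^2)$.

\emph{First part.} Since $G$ is real and divergence free, $iG\cdot\nabla$ is
symmetric. Hence
\[
2\re\langle iG\cdot\nabla w,\cM w\rangle=\langle i[G\cdot\nabla,\cM]w,w\rangle .
\]
Writing $G^j$ for the $j$th component of $G$, we have
\[
\la[G\cdot\nabla,\cM]=G^j\big(a'\partial_j+\tfrac12a''\big)-a\,(\partial_jG)\cdot\nabla .
\]
So the integrand is $\les(|G|+|\nabla G|)(|w|+\la^{-1}|\nabla w|)|w|$, and
\eqref{key} with $\mu=\la$ gives the required bound.

\emph{Second part.} The kernel $k$ of $P_\la$ satisfies
$\int|y||k(y)|\,dy\les\la^{-1}$, and
\[
|[P_\la,G]\cdot\nabla v_\nu|(x)\le
\int_0^1\!\!\int|y||k(y)|\,|\nabla G(x-\theta y)|\,|\nabla v_\nu(x-y)|\,dy\,d\theta .
\]
For fixed $y$ and $\theta$, translate in $x$ and apply \eqref{key} and
\eqref{scale}. The contribution is
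\[
\les\sum_{\nu\le8\la}\frac\nu\la\Big(\frac\la\nu\Big)^{1/4}(\nu\la)^\e z^2
\les\la^{2\e}z^2 .
\]

\emph{Third part.} Since $\dv A_\mu=0$, the derivative in
$\langle A_\mu\cdot\nabla v_\nu,g\rangle$ can be placed on either $v_\nu$ or $g$.
By \eqref{key} and \eqref{scale}, the contribution is
\begin{align*}
&\les\sum_{\mu>\la}\ \sum_{\nu\le8\mu}\frac{\min(\nu,\la)}\mu
\Big(\frac\mu\nu\Big)^{1/4}\Big(\frac\mu\la\Big)^{1/4}(\nu\la)^\e z^2\\
&\le\la^{-1/4+\e}z^2\sum_{\mu>\la}\mu^{-1/2}\sum_\nu\min(\nu,\la)\,\nu^{-1/4+\e}
\les\la^{2\e}z^2 .
\end{align*}
Dividing \eqref{mor} by $\la^{2\e}$ and taking the supremum over $\la$ proves
\eqref{step2}.

Together, \eqref{step1} and \eqref{step2} give
$(d+\ell+z)^2\les d\,(d+\ell+z)$. All these quantities are finite, so
\begin{equation}\label{smooth}
\|v\|_S\les d .
\end{equation}

\subsection*{Step 3: a bound for $d$}
By \eqref{veq}, $(i\partial_t+\Delta_A)v=2iB\cdot\nabla\tu+f$. So \eqref{mass},
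\eqref{B2}, \eqref{f} and \eqref{smooth} give
\[
\|v\|_{L^\infty L^2}^2\les d_0^2+T^{1/50}d^2 .
\]
For the field, \eqref{alpha} gives
$\beta=e^{itD}\beta(0)-i\Gamma D^{-1/2}\big(B+\PP(J-\tilde J)\big)$. Since $\PP$
annihilates gradients,
\[
\PP(J-\tilde J)=2\PP\im\big(\bar v\nabla u+\bar v\nabla\tu\big)
-2\PP\big(B|u|^2+\tA(|u|^2-|\tu|^2)\big).
\]
The first term is handled by \eqref{B1} and \eqref{smooth}. By \eqref{ap} with
$r=12$,
\[
\big\|B|u|^2+\tA(|u|^2-|\tu|^2)\big\|_{L^1L^{3/2}}\les T^{1/12}d .
\]
Since $L^{3/2}\subset H^{-1/2}$, the second term is handled by \eqref{W0}, and so
is the term $B$. Thus $\|\beta\|_{W^2}\les d_0+T^{1/50}d$. Altogether
$d\les d_0+T^{1/100}d$, which gives $d\les d_0$ for $T\le T_0(R)$. \qed

\section{Proof of Theorem~\ref{main}}

We begin with two properties of the energy, which is continuous on $X$.

\smallskip
(E1) By \eqref{hardy} and the diamagnetic inequality
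$|\nabla|u||\le|\nabla_Au|$, we have
$\|\phi\|_\infty\les\|u\|_2\|\nabla_Au\|_2$. So upper bounds for $\|u\|_2$ and
$E$ control $\|\nabla_Au\|_2$, $\|\nabla A\|_2$, $\|\partial_tA\|_2$ and
$\||u|\|_{H^1}$. They then control
$\|\nabla u\|_2\le\|\nabla_Au\|_2+\|A\|_6\|u\|_3$. If these bounds persist in
time, $\|A(t)\|_2$ grows at most linearly. Hence $U$ is bounded in $X$ on bounded
time intervals.

\smallskip
(E2) Suppose that $U_n\rightharpoonup U$ weakly in $X$ and $u_n\to u$ in $L^2$.
Then $u_n\to u$ in $L^3$, and Rellich's theorem gives $A_nu_n\to Au$ in $L^2$.
Also $\phi_n\to\phi$ in $L^\infty$. So all terms of $E(U_n)$ converge, except
possibly the quadratic part
$\|\nabla u_n\|_2^2+\frac12\|\nabla A_n\|_2^2+\frac12\|\partial_tA_n\|_2^2$.
Therefore $E(U)\le\liminf E(U_n)$. If in addition $E(U_n)\to E(U)$ and
$A_n\to A$ in $L^2$, then $U_n\to U$ in $X$.

\subsection*{Existence}
We use a standard compactness argument; compare \cite{GNS}. Let $\Pi_n$ be the
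sharp Fourier cutoff to $|\xi|\le n$, and consider
\[
i\partial_tu_n=\Pi_n(-\Delta_{A_n}+\phi_n)u_n,\qquad
(\partial_t^2-\Delta)A_n=\Pi_n\PP J_n,\qquad U_n(0)=\Pi_nU_0 .
\]
This is an ordinary differential equation in $\Pi_nX$ whose vector field is
Lipschitz on bounded sets. It conserves $\|u_n\|_2$. It also conserves $E$,
because
\[
\frac{d}{dt}E(U_n)=2\re\langle(-\Delta_{A_n}+\phi_n)u_n,\partial_tu_n\rangle
+\langle(\partial_t^2-\Delta)A_n-J_n,\partial_tA_n\rangle=0 .
\]
By (E1), the $U_n$ are global and uniformly bounded in $X$ on bounded intervals.
There $\partial_tU_n$ is uniformly bounded in $X^{-1,0}$. By the
Arzel\`a--Ascoli theorem, along a subsequence $U_n(t)\rightharpoonup U(t)$ in $X$
for every $t$.

For each $t$, $u_n$ and $A_n$ converge in $L^4_{\rm loc}$, and $\phi_n\to\phi$
pointwise and boundedly. So $(-\Delta_{A_n}+\phi_n)u_n$ and $J_n$ converge in
distributions to $(-\Delta_A+\phi)u$ and $J$. Being bounded in $H^{-1}$, they
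converge weakly there. Passing to the limit in the time-integrated equations
shows that $U$ is a weak solution. By \eqref{mass}, $\|u(t)\|_2=\|u_0\|_2$, so
$u_n(t)\to u(t)$ in $L^2$. Then (E2) gives
\begin{equation}\label{ineq}
E(U(t))\le E(U_0),\qquad t\in\R .
\end{equation}

\subsection*{Uniqueness, conservation and continuity}
Uniqueness follows from Theorem~\ref{lip}. In particular, the solution
constructed from the datum $U(t)$ is $U(t+\cdot)$. Applying \eqref{ineq} to it at
time $-t$ gives $E(U_0)\le E(U(t))$. So $E$ is conserved.

Let $U^n_0\to U_0$ in $X$ and $t_n\to t$, and let $U^n$ be the corresponding
solutions. By (E1), they are uniformly bounded in $X$ on bounded intervals. By
Theorem~\ref{lip} and the continuity of $U$ in $Y$, we have $U^n(t_n)\to U(t)$ in
$Y$, and hence weakly in $X$. Moreover
\[
E(U^n(t_n))=E(U^n_0)\to E(U_0)=E(U(t)).
\]
By (E2), $U^n(t_n)\to U(t)$ in $X$. Thus $(t,U_0)\mapsto U(t)$ is continuous from
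$\R\times X$ to $X$. This proves (a), and (b) follows by compactness of $[-T,T]$.

\subsection*{Regularity}
Part (c) is due to Nakamura and Wada \cite{NW07}. It also follows by applying
Theorem~\ref{lip} to time translates, as we now show. Let $U_0\in X^{2,2}$. We
work on a bounded time interval, and constants may depend on this interval and on
$U_0$. Put $\cH(t)=-\Delta_{A(t)}+\phi(t)$. By Sobolev embedding and
\eqref{hardy}, $\cH(t)$ is bounded from $H^2$ to $L^2$, and
\begin{equation}\label{Hlip}
\|\cH(t)-\cH(s)\|_{H^2\to L^2}\les\|A(t)-A(s)\|_{H^1}+\|u(t)-u(s)\|_2 .
\end{equation}
If $g\in H^1$ and $\cH(t)g\in L^2$, then
\begin{equation}\label{ell}
\|g\|_{H^2}\les\|\cH(t)g\|_2+\|g\|_{H^1}.
\end{equation}
Indeed, $A\cdot\nabla g\in L^{3/2}\subset H^{-1/2}$ gives $g\in H^{3/2}$, and then
$A\cdot\nabla g\in L^2$ gives $g\in H^2$.

If $u(s)\in H^2$, then $(i\partial_t-\cH(t))(u(t)-u(s))=\cH(t)u(s)$. So
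\eqref{mass} and \eqref{Hlip} give
\begin{equation}\label{quot}
\limsup_{h\downarrow0}h^{-1}\|u(s+h)-u(s)\|_2\le\|\cH(s)u(s)\|_2 .
\end{equation}
Since $J$ is bounded in $L^{3/2}\subset H^{-1/2}$ and $\alpha(0)\in H^1$,
\eqref{alpha} gives $\|\alpha(h)-\alpha(0)\|_{H^{-1/2}}\les h$. With
\eqref{quot} at $s=0$, this shows that $\|U(h)-U(0)\|_Y\les h$ for small $h>0$.
Theorem~\ref{lip}, applied to $U(\cdot+h)$ and $U$, now yields
\[
\|u(t+h)-u(t)\|_2\les h .
\]
By part (a), $u$ is $C^1$ with values in $H^{-1}$. Hence $i\partial_tu=\cH u$ is
bounded and weakly continuous in $L^2$. By \eqref{ell}, $u$ is bounded in $H^2$.
Then $J$ is bounded in $H^1$, and \eqref{alpha} shows that $(A,\partial_tA)$ is
continuous in $H^2\times H^1$.

It remains to prove that $u$ is continuous in $H^2$. The right side of
\eqref{Hlip} is now $O(|t-s|)$. Therefore
\[
(i\partial_t-\cH(t))\big(u(t+h)-u(t)\big)=\big(\cH(t+h)-\cH(t)\big)u(t+h)
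\]
is $O(h)$ in $L^2$. By \eqref{mass},
\[
\|u(t+h)-u(t)\|_2\le\|u(s+h)-u(s)\|_2+Ch|t-s| .
\]
Divide by $h$ and let $h\downarrow0$, using weak lower semicontinuity on the left
and \eqref{quot} on the right. This gives
$\|\cH(t)u(t)\|_2\le\|\cH(s)u(s)\|_2+C|t-s|$ for all $s,t$. So $\cH u$ is weakly
continuous in $L^2$ with continuous norm, and hence continuous. By \eqref{Hlip}
and \eqref{ell} applied to $u(t)-u(s)$, $u$ is continuous in $H^2$. \qed

\end{document}
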